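\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Viscosity thresholds for the fate and the stability of a Universe modelled as a mixture of a Chaplygin gas and radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kremer's model of a Chaplygin gas, $p_c=-A/\rho_c$, mixed with radiation and subject to a bulk viscosity $\eta=\alpha\rho$ is analysed for all values of $\alpha$ and under perturbations without symmetry. In units with $8\pi G_N/3=1$ it is proved that:
(a) every flat isotropic solution ends in a Big Rip or in a de Sitter state with a positive density of radiation, and the Big Rip is unavoidable if $\alpha^2\sqrt A>64/2187$;
(b) for weak viscosity and initial conditions of Kremer's type, deceleration turns into acceleration exactly once;
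(c) the solutions which approach the attracting de Sitter state along its slowest mode, without crossing the phantom divide, are nonlinearly stable on the three-torus if and only if $\alpha^2\sqrt A>416/42875$;
(d) if $\alpha^2\sqrt A<38/11979$, which includes the solution computed by Kremer, an arbitrarily weak rotation destroys the initial value problem in a finite time.
\end{abstract}

\noindent
Key words: Chaplygin gas, bulk viscosity, accelerated Universe, nonlinear stability

\bigskip
The observations of distant supernovae~\cite{SN} call for cosmological models in which an accelerated expansion follows a decelerated one. The Chaplygin gas provides this with a single fluid, which behaves as dust at high density and as a cosmological constant at low density~\cite{KMP}. Such a model is of use only if its accelerated period survives dissipation and small departures from homogeneity.

Dissipation in an isotropic Universe takes the form of a non-equilibrium pressure, which in extended thermodynamics obeys a relaxation equation~\cite{IS}. The resulting homogeneous models have been studied by phase plane methods~\cite{BNK,CJ,MT}. Viscous Big Rips were found in~\cite{CCL}, dissipative Chaplygin gases were treated in~\cite{CLP,Pun}, and a cubic equation for the de Sitter states, like the one met below, occurs in Eckart's theory~\cite{BNB}. Without symmetry, local existence and the conditions for causality are known~\cite{BDN,Cor}, and the bearing of these conditions on viscous dark fluids was pointed out as an open matter in~\cite{BDNS}. The global stability theorems for fluids that we know of concern perfect fluids~\cite{RS}, among them the Chaplygin gas~\cite{LW}.

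Kremer~\cite{Kr}, continuing his work with Devecchi~\cite{KD}, considered a mixture of a Chaplygin gas and radiation with a relaxing non-equilibrium pressure. From a numerical solution for one choice of the parameters he found a deceleration followed by an acceleration. He also found a density of radiation which decays in the same way as in a mixture with quintessence.

The aim of this work is to determine the future of this model for every viscosity, and to decide when its accelerated period is stable under the full Einstein equations. We prove that the transition seen in~\cite{Kr} is unique, but that the radiation does not disappear. Our main result, Theorem~3, is a sharp threshold for nonlinear stability. It is the \emph{weakly} viscous solutions that are unstable, although they satisfy the dominant energy condition and approach an attractor of the homogeneous equations. The reason is that the inertial mass density tends to zero, and weak viscosity makes it decay faster than the spatial curvature does.

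We use the signature $(-,+,+,+)$ and units with $8\pi G_N/3=1$. Let $\rho=\rho_r+\rho_c$ be the total energy density and $\varpi=-P$ the non-equilibrium pressure. As in~\cite{Kr}, the constituents share one four-velocity $u^\mu$, and
\begin{equation}
T_{\mu\nu}=Eu_\mu u_\nu+Qg_{\mu\nu},\qquad Q=\frac{\rho_r}{3}-\frac{A}{\rho_c}-P,\qquad E=\rho+Q .
\end{equation}
Thus $Q$ is the total pressure and $E$ the inertial mass density. The Chaplygin gas obeys its own energy balance, the bulk viscosity is $\alpha\rho$, and the relaxation time is the constant $\alpha>0$. Put $\Lambda=\sqrt A$, $y=\rho_c^2-A$, $D=u^\mu\partial_\mu$ and $\theta=\nabla_\mu u^\mu$. The covariant form of the equations of~\cite{Kr} is then $R_{\mu\nu}-\frac12Rg_{\mu\nu}=3T_{\mu\nu}$ together with
\begin{gather}
D\rho=-E\theta,\qquad DP=\rho\theta-P/\alpha,\qquad Dy=-2y\theta,\label{matter}\\
Eu^\nu\nabla_\nu u_\mu+\partial_\mu Q+u_\mu DQ=0.\label{euler}
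\end{gather}
With $X=(\rho,P,y)$, $V=(-E,\rho,-2y)$ and $\mathbf e=(0,1,0)$, equations (\ref{matter}) read
\begin{equation}
DX=\theta V-\frac P\alpha\,\mathbf e=f(X)+(\theta-3\sqrt\rho)V,\qquad f=3\sqrt\rho\,V-\frac P\alpha\,\mathbf e.\label{X}
\end{equation}
They imply
\begin{equation}
DQ=-\beta\theta+\frac P\alpha,\qquad \beta=\rho+\frac E3-\frac{y(y-2A)}{3\rho_c^3}.
\end{equation}
The speed of sound is given by $c^2=\beta/E$, in agreement with~\cite{BDN}. If $\rho_r,y\ge0$ and $E>0$, then $\beta>0$. If $E<0<\beta$, the equations are not hyperbolic.

We begin with the flat Robertson--Walker metric, for which $H^2=\rho$, $\dot H=-\frac32E$ and $y\propto a^{-6}$. With a prime denoting $d/d\ln a$,
\begin{equation}
\rho_r'=-4\rho_r+3P,\qquad P'=3\rho-\frac{P}{\alpha H}.\label{ode}
\end{equation}
The initial values are $\rho_r^0\ge0$, $\rho_c^0>\Lambda$ and $P_0\ge0$. The condition $\dot\varpi(0)=0$ used in~\cite{Kr} means $P_0=3\alpha H_0^3$. The de Sitter states are given by
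\begin{equation}
H^2-\tfrac94\alpha H^3=\Lambda,\qquad \rho_r=\tfrac94\alpha H^3,\qquad P=3\alpha H^3,\qquad E=0.\label{dS}
\end{equation}
The cubic has its maximum $64/(2187\alpha^2)$ at $\alpha H=8/27$. So there are two positive roots $H_-\le H_+$ if $\alpha^2\Lambda\le64/2187$, and none otherwise.

\begin{theorem}
Every solution of (\ref{ode}) either exists for all $t\ge0$ and tends to one of the states (\ref{dS}), or ends at a finite time $t_*$ in a Big Rip with
\[
(t_*-t)H\to\frac{2}{\sqrt{13}-2}.
\]
For $\alpha^2\Lambda>64/2187$ only the Big Rip occurs. Moreover, fix the initial densities and let $P_0$ be any non-decreasing function of $\alpha$. Then there is an $\alpha_c>0$ such that $H\to H_-$ for $\alpha<\alpha_c$, while the Big Rip occurs for $\alpha>\alpha_c$.
\end{theorem}

\noindent\emph{Proof.} The quadrant $\rho_r,P\ge0$ is invariant and $(\rho_r+P)'\le3(\rho_r+P)+3\rho_c^0$. Hence the solution exists for all $a\ge a_0$. The quantities $d_1=-\rho_r'$, $d_2=-P'$ and $d_3=-\rho_c'>0$ satisfy
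\begin{equation}
d_1'=-4d_1+3d_2,\qquad d_2'=m(d_1+d_3)-\frac{d_2}{\alpha H},\qquad m=3+\frac{P}{2\alpha H^3}>0.\label{d}
\end{equation}
The quadrant $d_1,d_2\ge0$ is therefore invariant too. If the solution never enters it, then $d_1'<0$ at each zero of $d_1$, and $d_1$ has at most one zero. In either case $\rho_r$ is eventually monotone.

If $\rho_r$ has a finite limit, so does $H$, and (\ref{ode}) shows that the limits obey (\ref{dS}). If $\rho_r\to\infty$, then $\Omega=P/\rho\ge0$ satisfies
\[
\Omega'=3+4\Omega-3\Omega^2-\Omega\Bigl(\frac1{\alpha H}+\frac{\rho_c-3p_c}{\rho}\Bigr),
\]
where the bracket tends to zero. Hence $\Omega\to(2+\sqrt{13})/3$ and $\rho'/\rho\to\sqrt{13}-2$. Since $d(1/H)/dt=-\rho'/2\rho$, this is the stated Big Rip.

In (\ref{ode}), $\rho_r'$ increases with $P$, and $P'$ is non-decreasing in $\rho_r$ and in $\alpha$. By Kamke's comparison theorem for such cooperative systems~\cite{Sm}, the solution at a given $a$ is non-decreasing in $\alpha$. It is bounded for small $\alpha$: a rectangle $[0,\frac34P_1]\times[0,P_1]$ containing the data is invariant once $3\alpha(\frac34P_1+\rho_c^0)^{3/2}\le P_1$. Let $\alpha_c$ be the supremum of the $\alpha$ with a bounded solution. If $\alpha<\alpha_c$, some $\alpha_1>\alpha$ has a bounded solution, so $\lim H\le H_+(\alpha_1)<H_+(\alpha)$. The limit is then $H_-$. $\square$

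\medskip
From now on $\alpha^2\Lambda<64/2187$. We write $X_\infty$ for the state with $H=H_-$ and put $h=\alpha H_-$. Then $0<h<8/27$, and $\alpha^2\Lambda=h^2(1-9h/4)$ increases with $h$. In the variables $x=\rho-\rho_\infty$ and $z=P-P_\infty$, the linearisation at $X_\infty$ is
\begin{equation}
x'=-4x+3z+O(y),\qquad z'=\tfrac92x-z/h,\qquad y'=-6y.\label{lin}
\end{equation}
Its eigenvalues are $-\mu$, $-\mu_2$ and $-6$, where $0<\mu<4$ and $\mu_2>\mu$ are the roots of
\begin{equation}
(4-\mu)(1/h-\mu)=27/2.\label{mu}
\end{equation}
In particular,
\begin{equation}
\mu<2\iff h>\tfrac4{35},\qquad\qquad \mu>3\iff h<\tfrac2{33}.
\end{equation}
These two values of $h$ correspond to $\alpha^2\Lambda=416/42875$ and $38/11979$. The slow mode has $z/x=(4-\mu)/3$. It is measured by $\Phi=z+\zeta x$, where $\zeta=(1/h-\mu)/3=9/(8-2\mu)$.

The eigenvalue $-\mu$ is simple and dominant. Every solution tending to $X_\infty$ therefore equals $X_\infty$ plus a multiple of the slow mode plus $o(a^{-\mu})$~\cite{Ha}. We call such a solution \emph{regular} if $E>0$ for all $t\ge0$ and $\lim a^\mu E>0$. For a regular solution,
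\begin{equation}
X-X_\infty=O(a^{-\mu}),\qquad \dot E/E\to-\mu H_-,\qquad \dot Q/E\to(3-\mu)H_-.\label{bg}
\end{equation}

\begin{theorem}
(i) If $3\alpha H_0^3\le P_0\le\frac43\rho_r^0$, then $\alpha^2\Lambda<64/2187$ and the solution is regular.

(ii) If in addition $\dot\varpi(0)=0$ and $\alpha H_0\le1/20$, then $\ddot a/a$ increases strictly to $H_-^2$. An initial deceleration thus turns into acceleration exactly once.

(iii) For every $\alpha$ with $\alpha^2\Lambda<64/2187$ there is a regular solution that starts with $\varpi=0$ and $\ddot a<0$.
\end{theorem}

\noindent\emph{Proof.} (i) The hypothesis says that $d_1,d_2\ge0$ initially, and so this holds always. Thus $3E=d_1+d_3>0$ and $H$ decreases. Also $H_0^2-\frac94\alpha H_0^3\ge\rho_c^0>\Lambda$, so $H_-<H_0<H_+$ and $H\to H_-$. The sum $\Psi=d_2+\zeta d_1$ is positive for $t>0$. The coefficients in (\ref{d}) converge exponentially, so $\Psi'\ge-(\mu+\text{an integrable function})\Psi$. Hence $\liminf a^\mu\Psi>0$, and the slow mode is present.

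(ii) Let $S=2\ddot a/a=3P-2\rho_r-\rho_c-3p_c$ and $\chi=A/\rho_c^2\in(0,1)$. We have $d_3=3(1-\chi)\rho_c$, $d_3'=-3(1+\chi)d_3$ and $\chi'=6\chi(1-\chi)$. Further,
\[
S'=2d_1+(1+3\chi)d_3-3d_2,
\]
which is positive initially because $d_2=0$. At a zero of $S'$, equations (\ref{d}) give, with $n=1/(\alpha H)\ge20$,
\[
S''=(2n-4-3m)\,d_1+\bigl[n-1-3m+(3n+12)\chi-27\chi^2\bigr]d_3 .
\]
At such a zero $3d_2\le8\rho_r+4\rho_c\le8\rho$, because $d_1\le4\rho_r$ and $3(1+3\chi)(1-\chi)\le4$. Since $m=\frac92+d_2/2\rho$, we get $3m\le35/2$ and $S''>0$. So $S'$ cannot have a first zero.

(iii) Take the point with $H=H_1=8/(27\alpha)$, $\rho_c=H_1^2/3>\Lambda$, $\rho_r=2H_1^2/3$ and $P=8H_1^2/9$. There $d_1=d_2=0$, so (i) applies to the future. Towards the past, (\ref{d}) shows that $d_1$ and $-d_2$ become positive and grow as long as $P\ge0$. So $E$ stays positive and $P$ reaches zero. At that moment $S<-\frac43H_1^2-\frac13H_1^2+H_1^2<0$. $\square$

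\medskip
We now drop the symmetry and write
\[
g=-N^2dt^2+\gamma_{ij}(dx^i+b^idt)(dx^j+b^jdt),\qquad \partial_0=\partial_t-b^i\partial_i ,
\]
on the torus $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. The tensor $K_{ij}=(\partial_t-\mathcal L_b)\gamma_{ij}/2N$ has trace $K$ and trace-free part $\sigma$. Let $\hat u$ be the part of $u$ tangent to the slices, $W=(1+|\hat u|^2)^{1/2}$, and $v=|\hat u|/W$ the speed of the fluid. Below, $\nabla$, $\Delta$ and the curvatures refer to $\gamma$. The standard $3+1$ equations give
\begin{gather}
K^2/9=\rho+Z,\qquad Z=\tfrac16(|\sigma|^2-R)+E|\hat u|^2,\label{ham}\\
\partial_0K=\Delta N-N\bigl[\tfrac13K^2+|\sigma|^2+\tfrac32(\rho+3Q)+3E|\hat u|^2\bigr],\label{ray}\\
(\partial_t-\mathcal L_b)\sigma^i{}_j=-NK\sigma^i{}_j+\bigl[\nabla^i\nabla_jN-NR^i{}_j+3NE\hat u^i\hat u_j\bigr]^{\text{trace-free}},\label{shear}\\
\theta=WK+N^{-1}\partial_0W+\nabla_i\hat u^i+\hat u^i\partial_i\ln N.\label{theta}
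\end{gather}
Sound travels along the null cones of $g_{\mu\nu}+(1-c^2)u_\mu u_\nu$. For $E,\beta>0$, the slices are spacelike for these cones precisely when $cv<1$.

Initial data consist of smooth $(\gamma_{ij},K_{ij},X,\hat u)$ obeying the constraints. Near a background with $E>0$ they are plentiful: $\gamma_{ij}$, $K_{ij}$, $Q$ and $y$ may be chosen freely, and the constraints can be solved algebraically for $\rho$ and $\hat u$.

\begin{theorem}
Consider a regular solution, with scale factor $a(t)$ and with its other quantities marked by a bar.

(i) Let $h>4/35$. There are $k$, $C$ and $\epsilon_0>0$ with the following property. Any data on $\mathbb T^3$ at Sobolev distance $\epsilon\le\epsilon_0$ in $H^{k+1}$ from those of the background generate a future geodesically complete solution on $[0,\infty)\times\mathbb T^3$, with
\begin{equation}
|E/\bar E-1|+|y/\bar y-1|+|N-1|+|a^{-2}\gamma_{ij}-\delta_{ij}|+cv\le C\epsilon.\label{stab}
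\end{equation}
As $t\to\infty$, $X\to X_\infty$, $\theta\to3H_-$, $\sigma\to0$ and $a^{-2}\gamma_{ij}$ converges, all uniformly.

(ii) Let $h\le4/35$. There are data on $\mathbb T^3$, arbitrarily close to those of the background in every $H^k$, for which the scalar $Ey^{-\mu/6}$ tends to infinity. Moreover, every closed Robertson--Walker solution with the same initial $X$ and small enough curvature reaches $E<0$ in a finite time.

(iii) Let $h<2/33$. There are data on $\mathbb T^3$, arbitrarily close to those of the background in every $H^k$, for which $\limsup cv=1$ at a finite time $t_1$. Any continuous extension of the fields to $t=t_1$ contains closed curves that are null for sound.
\end{theorem}

By stability we mean (\ref{stab}), which controls the speed of sound along with the geometry. It keeps the scalar $Ey^{-\mu/6}$ between two positive constants, so the instability in (ii) cannot be removed by a change of coordinates.

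\medskip
\noindent\emph{Proof of (i).} We use a damped wave gauge, as in~\cite{Ri}. We also borrow from the study of singularities~\cite{FRS} the device of interpolating between a sharp pointwise bound and a crude bound on many derivatives. The particular difficulty here is that $E\to0$ and $c\to\infty$, and it is met by the choice of weights.

\smallskip\noindent\emph{Step 1: gauge and local existence.} With $\kappa=5H_-$, impose
\begin{equation}
\begin{split}
\partial_0N&=N^2(K-3\bar H)-\kappa(N-1),\\
\partial_0b^i&=-\kappa b^i-N^2(\gamma^{ij}\partial_j\ln N+\Delta x^i),
\end{split}\label{gauge}
\end{equation}
starting from $N=1$, $b=0$. These conditions are equivalent to
\[
\Box_gt=-\frac{3\bar H}{N}-\frac{\kappa(N-1)}{N^3},\qquad \Box_gx^i=-b^i\Bigl(\frac\kappa{N^2}+\Box_gt\Bigr).
\]
The right-hand sides contain no derivatives of $g$, so the Einstein equations reduce to wave equations for $g$. Equations (\ref{matter}) and (\ref{euler}) imply $\nabla^\mu T_{\mu\nu}=0$, so the gauge conditions and the constraints propagate in the usual way~\cite{Ri}. The fluid equations are symmetric hyperbolic when $E>\beta v^2$ and $\beta>0$, as (\ref{sym}) below shows.

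We use the standard theory of symmetric hyperbolic systems~\cite{Ta}. It gives a unique smooth local solution, which continues as long as the unknowns stay bounded in $C^1$ and within a compact subset of the hyperbolic region. On any fixed interval $[0,T]$, sufficiently small perturbations exist and remain $O(\epsilon)$ in $H^k$. We may therefore start at a large time $T$, to be fixed below.

\smallskip\noindent\emph{Step 2: weighted variables.} Put
\[
\lambda=e^{-\mu H_-t/2},\qquad \nu=\frac1{a\lambda},\qquad \vartheta=\tfrac12H_-\min(\mu,2-\mu).
\]
Since $\mu<2$ we have $\vartheta>0$ and $\lambda+\nu\le Ce^{-\vartheta t}$. Regularity means that $\bar E/\lambda^2$ has a positive limit. Use $(\rho,Q,y)$ as coordinates for $X$, and define
\begin{gather*}
G=a^{-2}\gamma,\qquad B=ab,\qquad \hat B=B/\lambda,\qquad w_i=\frac{u_i}{a\lambda},\qquad w^i=G^{ij}w_j,\\
\hat N=\frac{N-1}{\lambda^2},\qquad \hat K=\frac{K-3\bar H}{\lambda^2},\qquad
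\xi=(\xi_\rho,q,\xi_y)=\frac{X-\bar X}{\lambda^2}.
\end{gather*}
For each component $\phi$ of $G$ or $B$ let $\pi=\partial_0\phi/\lambda$ and $\psi_i=\nu\partial_i\phi$. Let also $\hat\psi_i=a^{-1}\partial_i\hat N$, and collect
\[
U=(G-I,\hat B,\pi,\psi,\hat N,\hat K,\hat\psi,\xi,w).
\]
The symbol $\cO$ stands for any smooth function of $(t,U)$ that vanishes at $U=0$ and has all its $U$-derivatives bounded, uniformly for large $t$ and small $|U|$. From the definition of $K_{ij}$, $\hat\sigma=\sigma^i{}_j/\lambda$ is such a function. The quantity $\hat E=E/\lambda^2=\bar E/\lambda^2+\xi_\rho+q$ lies between positive constants.

The reduced Einstein equations give, for each $\phi$,
\[
N^{-2}\partial_0^2\phi-a^{-2}G^{ij}\partial_i\partial_j\phi=F .
\]
Here $F$ is a smooth function of $N,B,G$, of their derivatives $\partial_0$ and $a^{-1}\partial_i$, and of $X$ and $u_i/a$. The equations and the gauge are invariant under a constant rescaling of the $x^i$ compensated in $a$. So $F$ depends explicitly on time only through $\bar H$ and $\dot{\bar H}$. The background with $\delta_{ij}$ replaced by any constant $G_{ij}$ is a solution in this gauge. So $F=0$ when all its arguments other than $G$ have their background values. These arguments differ from their background values by $\lambda\cO$, and Taylor's formula gives $F=\lambda\cO$. Thus
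\begin{equation}
\begin{gathered}
\partial_0\pi-a^{-1}N^2G^{ij}\partial_i\psi_j=\cO,\qquad \partial_0\psi_i-a^{-1}\partial_i\pi=\cO,\\
\partial_0G=\cO,\qquad \partial_0\hat B=\cO.
\end{gathered}\label{wave}
\end{equation}
For the lapse we use (\ref{gauge}) and (\ref{ray}), in which $|\sigma|^2=\lambda^2\cO$:
\begin{equation}
\begin{gathered}
\partial_0\hat N=N^2\hat K+(\mu H_--\kappa)\hat N,\\
\partial_0\hat K-a^{-1}G^{ij}\partial_i\hat\psi_j=\cO,\qquad \partial_0\hat\psi_i-a^{-1}N^2\partial_i\hat K=\cO.
\end{gathered}\label{lapse}
\end{equation}

We turn to the fluid, for which $W^2=1+\lambda^2w^iw_i$. Equation (\ref{theta}) becomes
\begin{equation}
\theta=K+\lambda^2\Theta,\qquad \Theta=\frac{w^i\partial_0w_i}{NW}+\nu G^{ij}\partial_iw_j+w_i\cO^i,\label{Theta}
\end{equation}
and (\ref{X}) gives $D\xi-\Theta V=\cO$, where now $V=(-E,-\beta,-2y)$. The spatial part of (\ref{euler}), divided by $a\lambda^3$, is
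\begin{equation}
\hat E\Bigl[Dw_i+\frac WN\Bigl(\bar H-\frac\mu2H_-\Bigr)w_i\Bigr]+\nu\partial_iq+w_i\lambda^{-2}DQ=\hat E\,\Gamma_i,\label{w}
\end{equation}
with
\begin{gather*}
\lambda^{-2}DQ=Dq+\frac WN\bigl(\lambda^{-2}\dot{\bar Q}-\mu H_-q\bigr),\\
\Gamma_i=\nu\Bigl[-W^2\partial_i\ln N+\frac{\lambda^2}2w^jw^k\partial_iG_{jk}+\frac{\lambda W}Nw_j\partial_iB^j\Bigr]=\lambda\cO .
\end{gather*}
Multiply (\ref{w}) by $\Pi^{ij}=G^{ij}-\lambda^2w^iw^j/W^2$, and eliminate $\Theta$ from the equations for $\xi_\rho$ and $\xi_y$. The result is
\begin{equation}
\begin{gathered}
\beta^{-1}Dq+\frac{w^i}{NW}\partial_0w_i+\nu G^{ij}\partial_iw_j=\cO,\\
\hat E\,\Pi^{ij}Dw_j+\frac{w^i}{NW}\partial_0q+\nu G^{ij}\partial_jq=\cO,\\
D\xi_\rho-\frac E\beta Dq=\cO,\qquad D\xi_y-\frac{2y}\beta Dq=\cO.
\end{gathered}\label{sym}
\end{equation}
The first two lines are symmetric, and the matrix of $\partial_t$ in them is positive exactly when $E>\beta v^2$. The last two equations have the form $l\cdot D\xi=\cO$ and are symmetrised by adding $l^{T}(l\cdot D\xi)$ to the system. The pairs in (\ref{wave}) and (\ref{lapse}) are symmetrised by $\pi^2+N^2G^{ij}\psi_i\psi_j$ and $N^2\hat K^2+G^{ij}\hat\psi_i\hat\psi_j$. Every spatial derivative, including those within $D$ and $\partial_0$, carries a factor $\nu$ or $a^{-1}=\lambda\nu$. Altogether,
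\begin{equation}
S^0(t,U)\,\partial_tU+\nu S^i(t,U)\,\partial_iU=\cO.\label{system}
\end{equation}
The matrices are symmetric and $S^0$ is uniformly positive. They and their $U$-derivatives are bounded, as is the explicit time derivative of $S^0$.

\smallskip\noindent\emph{Step 3: high derivatives.} Solve (\ref{system}) for $\partial_tU$, apply $\partial^I$ with $|I|\le k$, and pair with $S^0\partial^IU$. The right-hand side is a bounded linear term, with coefficients independent of position, plus a term quadratic in $U$. Moser's inequalities~\cite{Ta} bound the quadratic term in $H^k$ by $C_k\|U\|_{C^0}\|U\|_{H^k}$, and the commutators by $C_k\nu\|U\|_{C^1}\|U\|_{H^k}$. Hence $\mathcal E=\sum_I\int\partial^IU\cdot S^0\partial^IU$ obeys
\begin{equation}
\dot{\mathcal E}\le2\bigl[L_0+C_k(\|U\|_{C^0}+\nu\|U\|_{C^1})\bigr]\mathcal E,\label{energy}
\end{equation}
where $L_0$ does not depend on $k$. Put $L=L_0+1$ and fix $k\ge5$ with $2L/(k-2)\le\vartheta/4$.

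Now let $\epsilon$ denote $\|U(T)\|_{H^k}$. For a small $\delta$, assume on some interval $[T,T_1]$ that
\begin{equation}
\|U\|_{C^0}\le\delta,\qquad \|U\|_{H^k}\le\delta e^{L(t-T)}.\label{boot}
\end{equation}
The constants below do not depend on $T$, $T_1$, $\delta$ or $\epsilon$. By Sobolev embedding and interpolation between $C^0$ and $C^{k-2}$, $\|U\|_{C^2}\le C\delta e^{\vartheta(t-T)/4}$. Therefore
\begin{equation}
(\lambda+\nu)(\delta+\|U\|_{C^2})\le Cr,\quad r=\epsilon_1e^{-\vartheta(t-T)/2},\quad \epsilon_1=\epsilon+\delta e^{-\vartheta T/2}.\label{r}
\end{equation}
For small $\delta$, (\ref{energy}) now gives
\begin{equation}
\|U\|_{H^k}\le C\epsilon\, e^{L(t-T)}.\label{high}
\end{equation}

\smallskip\noindent\emph{Step 4: pointwise bounds.} By (\ref{r}), $\psi$, $\hat\psi$ and the spatial derivative terms in (\ref{system}) are $O(r)$. In particular, $Dq$ and $\partial_0w$ are $O(\delta)$. Equations (\ref{gauge}), (\ref{shear}) and (\ref{w}), together with (\ref{bg}), reduce to
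\begin{align*}
\partial_0\hat B&=-\bigl[(4-\tfrac12\mu)H_-+\ldots\bigr]\hat B+O(r),\\
\partial_0\hat\sigma&=-\bigl[(3-\tfrac12\mu)H_-+\ldots\bigr]\hat\sigma+O(r),\\
\partial_0w&=-\bigl[(4-\tfrac32\mu)H_-+\ldots\bigr]w+O(r).
\end{align*}
The dots are terms which are as small as we wish when $T$ is large and $\delta$ is small. All three damping rates then exceed $H_-/2\ge\vartheta$. Integration along the curves of $\partial_0$ shows that $\hat B$, $\hat\sigma$ and $w$ are $O(r)$.

It follows from (\ref{Theta}) that $\Theta=O(r)$. It follows from (\ref{ham}) that
\[
\lambda^{-2}|Z|\le C\bigl[|\hat\sigma|^2+\nu^2(|\partial^2G|+|\partial G|^2)+\lambda^2|w|^2\bigr]\le Cr .
\]
Thus $\theta-3\sqrt\rho=O(\lambda^2r)$. We subtract $\dot{\bar X}=f(\bar X)$ from (\ref{X}), and use $f(X)=O(\lambda^2)$ and $N/W=1+O(\lambda^2\delta)$, to obtain
\[
\partial_0\xi=\bigl[df(X_\infty)+\mu H_-\bigr]\xi+O(r).
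\]
The constant matrix on the right has one simple zero eigenvalue and two negative ones. Its exponential is bounded for positive times, so $\xi=O(\epsilon_1)$.

The remaining components follow in turn. The constraint (\ref{ham}) gives $\hat K=O(\epsilon_1)$, and the first line of (\ref{lapse}) gives $\hat N=O(\epsilon_1)$. The shift condition and the definition of $K_{ij}$ give $\pi=O(\epsilon_1)$. Integrating $\partial_0G=\lambda\pi$ gives $G-I=O(\epsilon_1)$. Hence
\begin{equation}
\|U\|_{C^0}\le C\bigl(\epsilon+\delta e^{-\vartheta T/2}\bigr).\label{low}
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.} Fix $T$ so large that $Ce^{-\vartheta T/2}\le1/4$, and let $\delta$ be a large fixed multiple of $\epsilon$. For small $\epsilon$, (\ref{high}) and (\ref{low}) improve (\ref{boot}) by a factor of two. The solution is therefore global, with $|U|\le C\epsilon$.

Along a flow line, $d\ln(y/\bar y)/dt=6\bar H-2N\theta/W=O(\epsilon\lambda^2)$. Also $cv=(\beta w^iw_i/\hat E)^{1/2}/W$. This proves (\ref{stab}). The limits follow from the weights and from the integrability of $\partial_tG$.

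Finally, $K_{ij}$ is positive for $t\ge T$. Along a causal geodesic with affine parameter $\tau$ we then have $d\ln(N\,dt/d\tau)/dt\le|\nabla N|$, which is integrable. So $dt/d\tau$ is bounded and the geodesic is future complete. $\square$

\medskip
\noindent\emph{Proof of (ii).} Here and in (iii) we use Bianchi VII$_0$ solutions, in general tilted~\cite{KE}, which live on $\mathbb T^3$. Let
\[
\omega^1=\cos x^3\,dx^1+\sin x^3\,dx^2,\quad \omega^2=-\sin x^3\,dx^1+\cos x^3\,dx^2,\quad \omega^3=dx^3,
\]
and take
\[
g=-dt^2+a^2G_{ij}(t)\,\omega^i\omega^j,\qquad \det G=1,\qquad \hat u=u_1(t)\,\omega^1,
\]
with $G_{12}=G_{13}=0$. This form is preserved by the evolution, owing to the reflection $(x^2,x^3)\to(-x^2,-x^3)$. The symbols $a$ and $H=K/3$ now refer to the perturbed solution.

The metric with $G=I$ is flat, so $R^i{}_j=a^{-2}O(|G-I|)$. The scalar $R$ is constant in space and its integral is stationary at a flat metric, so $R=a^{-2}O(|G-I|^2)$. For diagonal $G$ one has $R=-(G_{11}-G_{22})^2/2a^2$.

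At a late time $T$ we give $a$ and $X$ their background values, and consider two families of data:
\begin{itemize}
\item[(A)] $G=\mathrm{diag}(e^{\epsilon},e^{-\epsilon},1)$, $\sigma=0$ and $u_1=0$;
\item[(B)] $G=I$, $\sigma=\epsilon a^{-1}(\omega^2\otimes\omega^3+\omega^3\otimes\omega^2)$ and $3a^3EWu_1=\epsilon$.
\end{itemize}
In both cases $K$ is fixed by (\ref{ham}). The momentum constraint holds: in (B) it follows from $\partial_3\omega^2=-\omega^1$. Evolving back to $t=0$ gives data which tend to those of the background in every $H^k$ as $\epsilon\to0$. In (A) the metric stays diagonal and $u_1=0$. In (B) the conservation law of the Killing vector $\partial_1$ keeps $a^3EWu_1$ constant.

Suppose that $H$ stays near $H_-$ and, in (B), that $E>0$. Then $E|\hat u|^2\le C\epsilon a^{-4}$, and (\ref{shear}) gives $|\sigma|\le Ca^{-2}(\epsilon+\sup|G-I|)$. Together with $\dot G=2G\sigma$, this yields for large $T$
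\begin{equation}
|\sigma|\le C\epsilon a^{-2},\quad |G-G(T)|\le C\epsilon\,a(T)^{-2},\quad Z=O(\epsilon^2a^{-2})+E|\hat u|^2,\label{geom}
\end{equation}
with $C$ independent of $T$.

Consider (A). The only change in (\ref{ode}) is that $H^2=\rho+Z$. This adds $\frac32Z$ to the equation for $z$ in (\ref{lin}). Since $Z$ is small and $\mu\ge2$, the solution remains near $X_\infty$ and $X-X_\infty=O(a^{-3/2})$. The quadratic terms are thus $O(a^{-3})$. By (\ref{geom}), $G$ has a limit with $G_{11}\ne G_{22}$, and
\[
Z=Z_\infty a^{-2}+O(a^{-4}),\qquad Z_\infty>0 .
\]
Solving the forced linear system, and using $E=\frac43x-z+O(y)$, we find
\begin{equation}
a^2E\to\frac{6h}{4-35h}\,Z_\infty\quad(\mu>2),\qquad\quad \frac{a^2E}{\ln a}\to\frac{12}{35}\,Z_\infty\quad(\mu=2).\label{forced}
\end{equation}
In both cases $a^\mu E\to\infty$, and $y\propto a^{-6}$ gives the first claim.

A closed Robertson--Walker solution has $Z=Z_\infty a^{-2}$ with $Z_\infty<0$. For small $|Z_\infty|$ it follows the background up to time $T$, and then (\ref{forced}) holds by the same argument. So $E$ becomes negative. $\square$

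\medskip
\noindent\emph{Proof of (iii).} Take the family (B), on the maximal interval $[T,t_1)$ where $E>\beta v^2$. By (\ref{sym}), the field equations are regular ordinary differential equations in this region. As long as $X$ is near $X_\infty$, the conserved momentum gives $Ev\ge\epsilon a^{-4}/C$. With $E>\beta v^2$ this implies
\begin{equation}
E\ge C^{-1}\epsilon^{2/3}a^{-8/3}.\label{lower}
\end{equation}
We shall show that $E$ has to decay faster than this.

Put $s=\ln W$ and return to the coordinates $X=(\rho,P,y)$. By (\ref{theta}), $\theta=W(3H+\dot s)$, so
\[
\dot X=(3H+\dot s)V-\alpha^{-1}e^{-s}P\,\mathbf e .
\]
We have no bound on $\dot s$, and we remove it by means of the flow $\Xi$ of the vector field $V$. The point $\tilde X=\Xi_{-s}(X)$ satisfies exactly
\[
\tilde X'=3V(\tilde X)-\frac{e^{-s}P}{\alpha H}\,d\Xi_{-s}(\mathbf e),\qquad d\Xi_{-s}(\mathbf e)=\mathbf e-s\,(1,0,0)+O(s^2).
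\]
Let $x,z,y$ now denote the components of $\tilde X-X_\infty$, so that $y'=-6y$. Put $\varsigma=\rho_\infty s$, and write $\cR$ for terms that are $O(x^2+z^2+y+\epsilon^2a^{-2})$.

Since $v^2=1-e^{-2s}$, the inequality $E>\beta v^2$ gives $s\le CE$ and $2\varsigma\le E+\cR$. Moreover, $P-P_\infty=z+\varsigma+\cR$ and $E+\varsigma=\frac43x-z+\cR$. Using (\ref{geom}), we arrive at
\begin{equation}
\begin{gathered}
x'=-4x+3z+3\varsigma+\cR,\qquad z'=\tfrac92x-z/h+(3-1/h)\varsigma+\cR,\\
0\le\varsigma\le\tfrac13\bigl(\tfrac43x-z\bigr)+\cR .
\end{gathered}\label{tilt}
\end{equation}
For $\Phi=z+\zeta x$ these equations give
\begin{equation}
\Phi'=-\mu\Phi-(\mu-3)\varsigma+\cR.\label{Phi}
\end{equation}
As $\mu>3$, the rotation can only hasten the decay of $\Phi$. Note also that $\zeta>9/2$.

We claim that the following conditions persist while $a\le\delta\epsilon^{-2}$:
\begin{center}
$x>0$,\quad $z\ge-\frac23x$,\quad and $\Phi$ and $y/\Phi$ are at most twice their values at $T$.
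\end{center}
Here $T$ is chosen large, then $\delta$ small, and then $\epsilon$ small. The conditions hold strictly at $T$, because the background is regular and so approaches the slow mode. Both $\Phi(T)$ and $(y/\Phi)(T)$ are as small as we wish.

While the conditions hold, (\ref{tilt}) gives $z\le\frac43x+\cR$, and $E\le C\Phi$. By (\ref{lower}), $\epsilon^2a^{-2}/\Phi\le C\delta^{2/3}$. Hence $|\cR|$ is an arbitrarily small fraction of $\Phi$, and $x$ is comparable with $\Phi$. Also $\varsigma\le\frac23x+\cR$. On the boundary $z=-\frac23x$ we therefore have
\[
\bigl(z+\tfrac23x\bigr)'=\Bigl(\frac12+\frac2{3h}\Bigr)x-\Bigl(\frac1h-5\Bigr)\varsigma+\cR\ \ge\ \frac{23}6\,x+\cR>0 .
\]
Since $\Phi\ge(\zeta-\frac23)x>\frac{23}6x$ and $\mu<4$, equation (\ref{Phi}) gives
\[
-5\Phi\le\Phi'\le-\mu_1\Phi\qquad\text{for some fixed }\mu_1>3 .
\]
Thus $\Phi$ stays positive, and both $\Phi$ and $y/\Phi$ decrease. This proves the claim.

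It follows that $E\le Ca^{-\mu_1}$, with $C$ independent of $\epsilon$. If $a$ reached $\delta\epsilon^{-2}$, then (\ref{lower}) would give $\epsilon^6\le C'\epsilon^{2\mu_1}$, which is false for small $\epsilon$. So $a$ stays below this value and $t_1$ is finite. Up to $t_1$ all the variables are bounded, and $E$ is bounded away from zero. The solution can only leave the region $E>\beta v^2$ through $\limsup cv=1$.

In the metric of sound, the tangent $\partial_1$ to the circles $x^3=0$, $x^2=\text{const}$ has squared norm $a^2G_{11}W^2(1-c^2v^2)$. This vanishes at $t_1$ in any continuous extension. $\square$

\medskip
We can now return to the solution computed in~\cite{Kr}. It has $H_0=1$, $\rho_r^0=2/3$, $\Lambda=1/(3\sqrt2)$, $\alpha=1/20$ and $\dot\varpi(0)=0$. It starts with $2\ddot a/a=9\alpha-7/6<0$, and by Theorem~2 it is regular and has exactly one transition. Equations (\ref{dS}) and (\ref{mu}) give $h\approx0.025$ and $\mu\approx3.63$. The radiation retains for ever the fraction $9h/4\approx5.6\%$ of the total energy.

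With quintessence in place of the Chaplygin gas, (\ref{d}) again makes $H$ decrease. A positive limit would have to equal $4/(9\alpha)>H_0$, so $H$ and $\rho_r$ tend to zero. The coincidence of the two densities of radiation reported in~\cite{Kr} therefore cannot last.

The other conclusions of this work are the following.
(a) The solution of~\cite{Kr}, and every other one in Theorem~2(ii), has $h<1/20<2/33$. It thus breaks down under an arbitrarily weak rotation. That superluminal signals can form closed curves is known~\cite{BCD}; here such curves are approached dynamically from data as close to isotropy as one likes.
(b) The condition $\dot\varpi(0)=0$ does not allow both deceleration and stability. Under it, initially,
\[
\frac{2\ddot a}{a}=9\alpha H^3-2H^2+\rho_c+\frac{3A}{\rho_c}\ \ge\ 2\sqrt3\,\Lambda-\frac{32}{2187\alpha^2}.
\]
An initial deceleration then requires $\alpha^2\Lambda<0.0043$, which is below the threshold $416/42875\approx0.0097$.
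(c) For each viscosity in the window
\[
\frac{416}{42875}<\alpha^2\sqrt A<\frac{64}{2187},
\]
Theorems~2(iii) and~3(i) give a Universe that starts in local equilibrium, passes from deceleration to acceleration, and is stable without any symmetry. Below the window every regular solution is unstable, and above it every flat isotropic solution ends in a Big Rip.

Two limitations should be noted. For $2/33\le h\le4/35$ we have proved a finite-time breakdown for closed models, but on the torus only the instability of Theorem~3(ii). Further, $c\to\infty$ on every regular solution. Even in the stable window, where the slices remain spacelike for sound, this choice of transport coefficients eventually violates the condition $c\le1$ of~\cite{BDN}.

\end{document}
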